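\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.45cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}

\title{Independent powers and bounded Fourier partial sums\\ from independent digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ohrysko's theorem that a Rajchman probability
measure on the circle can have both mutually singular convolution powers
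and Fourier partial sums bounded in $L^1$. Our measure is the law of a
random number with independent digits in a variable base. Each partial
sum is controlled by two consecutive digits, through a direct estimate of
the Dirichlet kernel, and the powers are separated by the Borel--Cantelli
lemmas. The argument uses no Riesz products, entropy estimates, or
singularity criteria. It also shows that each power is singular to the
whole ideal generated by the next, from which it follows directly that
the spectrum is the closed unit disc.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $m$ be Lebesgue measure on $\T=\mathbb R/\Z$. In proving a conjecture
of Steinhaus, Helson \cite{Helson} showed that the coefficients of a
trigonometric series tend to zero whenever its symmetric partial sums are
bounded in $L^1$. Such a series comes from a measure, and he asked if that
measure must have a density. Singular counterexamples were found by Weiss
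\cite{Weiss} and, with positive partial sums, by Katznelson
\cite{Katznelson} and by Brown and Hewitt \cite{BrownHewitt}.

For $\nu$ in the measure algebra $M(\T)$, put
\[
  \widehat\nu(n)=\int_\T\e^{-2\pi inx}\,d\nu(x),
  \qquad
  S_N\nu(x)=\sum_{|n|\le N}\widehat\nu(n)\e^{2\pi inx}.
\]
Let $M_b(\T)$ consist of the measures with $\sup_N\|S_N\nu\|_1<\infty$,
and $M_0(\T)$ of the Rajchman measures, whose coefficients vanish at
infinity. Andersson found that the three examples above have convolution
squares in $L^2$. He asked whether any member of $M_b(\T)$ lies outside
$\operatorname{Rad}(L^1(\T))$, the set of measures that are quasinilpotent
modulo $L^1(\T)$; we rely here on the account of his work in
\cite[Section~1]{Ohrysko}. Ohrysko recently settled the question as
follows.

\begin{theorem}[{Ohrysko \cite[Theorem~1.1]{Ohrysko}}]\label{thm:main}
Some probability measure $\mu\in M_b(\T)\cap M_0(\T)$ satisfies
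\[
  \mu^{*r}\perp\mu^{*s}\quad\text{and}\quad\mu^{*r}\perp m
  \qquad\text{for all distinct integers }r,s\ge1.
\]
\end{theorem}

The purpose of this note is to prove the theorem by a simpler
construction. Both singularity assertions will be special cases of
\begin{equation}\label{eq:strong}
  \mu^{*r}\perp\mu^{*(r+1)}*\omega
  \qquad(r\ge1,\ \omega\in M(\T)).
\end{equation}
This relation also gives the following consequences, obtained in
\cite{Ohrysko}, without the general spectral theory of measures with
independent powers.

\begin{corollary}\label{cor:spectrum}
The measure $\mu$ constructed below lies outside
$\operatorname{Rad}(L^1(\T))$, and its spectrum in $M(\T)$ is
$\{z\in\mathbb C:|z|\le1\}$.
\end{corollary}

Two ideas are taken from \cite{Ohrysko}, which contains the only earlier
proof known to us. The first is to mix a uniform distribution with a
sparse random one, giving the latter a weight $\theta$ of order
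$1/\log M$ at resolution $1/M$. The second is that the sparse part has
weight $\theta^r$ in the $r$th power, and that this distinguishes the
powers. Random sparse sets with small Fourier coefficients appear already
in Kaufman \cite{Kaufman}. Independent digits are a classical source of
singular powers; see Brown and Moran \cite{BrownMoran} and
\cite[Chapter~6]{GrahamMcGehee}. Sparse digit sets in a variable base
occur in an example of Connolly and Williamson, described in
\cite{Ludvik}.

What we change is the way the pieces are assembled. In \cite{Ohrysko}
they are smoothed and multiplied into a generalized Riesz product. The
partial sums are then bounded by induction, using Zygmund's $L\log L$
inequality and a choice of scales that limits the growth of entropy. The
powers are separated by means of polynomial tests, dissociation,
factorization of moments, and Brown's singularity criterion. We
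\emph{convolve} the pieces instead, and none of these steps is needed.
Convolution with a probability measure cannot increase the $L^1$ norm of
a partial sum, so for each $N$ we may discard all but two factors.
Moreover, a convolution power becomes a sum of random numbers, whose
digits are found by addition with carries.

Section~\ref{sec:analytic} contains two lemmas on finitely supported
measures. In Section~\ref{sec:construction} we define $\mu$ and bound its
partial sums. Section~\ref{sec:independent} proves \eqref{eq:strong} and
the theorem, and Section~\ref{sec:spectral} proves the corollary. The
theorem requires only Parseval's identity on a finite cyclic group,
Hoeffding's inequality, and the two Borel--Cantelli lemmas.

Throughout, $\|\cdot\|_p$ is the norm of $L^p(m)$, $|A|$ is the
cardinality of a finite set $A$, $\log$ is the natural logarithm, and $C$
is an absolute constant. We often use the inequality
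$|\sin\pi x|\ge2\operatorname{dist}(x,\Z)$.

\section{A kernel estimate and sparse samples}\label{sec:analytic}

We first bound the partial sums of a measure carried by a short
arithmetic progression. As is usual for singular integrals, we use an
$L^2$ bound near the support and the smoothness of the kernel away from
it.

\begin{lemma}[Kernel estimate]\label{lem:kernel}
Let $K,\Lambda$ be positive integers with $6K\le\Lambda$. Let $u$ be the
uniform probability measure on $\{0,1/\Lambda,\ldots,(K-1)/\Lambda\}$, let
$\rho$ be any probability measure on that set, and let
$\tau=(1-\eta)u+\eta\rho$ with $0\le\eta\le1$. Then
\[
  \|S_N\tau\|_1\le7+\eta\log K+|\widehat\tau(N)|\log\Lambda
  \qquad(0\le2N<\Lambda).
\]
\end{lemma}

\begin{proof}
Put $\ell=K/\Lambda\le1/6$, so that all three measures are carried by
$[0,\ell]$. The operator $S_N$ is convolution with
\[
  D_N(x)=\frac{\sin(2N+1)\pi x}{\sin\pi x}
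  =\operatorname{Im}\bigl(\e^{2\pi iNx}g(x)\bigr),
  \qquad g(x)=\frac{\e^{\pi ix}}{\sin\pi x}=\cot\pi x+i.
\]

Consider first the region $|x|\le2\ell$. The integers $|n|\le N$ are
distinct modulo $\Lambda$, so Parseval's identity on $\Z/\Lambda\Z$ gives
$\|S_Nu\|_2^2\le\Lambda/K=1/\ell$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:nearu}
  \int_{|x|\le2\ell}|S_Nu|\,dx\le2.
\end{equation}
For $\rho$, the size of $D_N$ alone gives
\begin{equation}\label{eq:nearrho}
  \int_{|x|\le2\ell}|S_N\rho|\,dx
  \le\int_{-3\ell}^{3\ell}|D_N|\,dx
  \le\int_{-3\ell}^{3\ell}\min\Bigl\{\Lambda,\frac1{2|x|}\Bigr\}\,dx
  =1+\log(6K).
\end{equation}

Now let $2\ell\le|x|\le1/2$. For $0\le y\le\ell$ we have
$\operatorname{dist}(x-y,\Z)\ge|x|/2$, and hence
\[
  |g(x-y)-g(x)|=\frac{\sin\pi y}{|\sin\pi x\,\sin\pi(x-y)|}
  \le\frac{\pi\ell}{2x^2}.
\]
Replacing $g(x-y)$ by $g(x)$ at this cost, we obtain
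\[
  |S_N\tau(x)|\le\left|\int\e^{-2\pi iNy}g(x-y)\,d\tau(y)\right|
  \le\frac{|\widehat\tau(N)|}{2|x|}+\frac{\pi\ell}{2x^2}.
\]
The integral of the right-hand side over $2\ell\le|x|\le1/2$ is at most
$|\widehat\tau(N)|\log\Lambda+\pi/2$. Add \eqref{eq:nearu} and $\eta$
times \eqref{eq:nearrho}, and note that $3+\log6+\pi/2<7$.
\end{proof}

The second lemma is the standard sampling argument; compare
\cite{Kaufman} and \cite[Section~2]{Ohrysko}.

\begin{lemma}[Sparse samples]\label{lem:sample}
Let $\Lambda\ge2$ be an integer, let $0<\varepsilon\le1$, and let $u$ be a
probability measure on the multiples of $1/\Lambda$ in $\T$. There is a
probability measure $\nu$, carried by at most
$C\varepsilon^{-2}\log\Lambda$ points of the support of $u$, such that
$|\widehat\nu(n)-\widehat u(n)|\le\varepsilon$ for all $n\in\Z$.
\end{lemma}

\begin{proof}
Hoeffding's inequality \cite[Theorem~2]{Hoeffding} states that the average
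of $L$ independent random variables with values in $[-1,1]$ differs from
its mean by $t$ or more with probability at most $2\exp(-Lt^2/2)$. Let
$\nu$ be the empirical measure of $L$ independent points with law $u$.
Treating real and imaginary parts separately, with $t=\varepsilon/\sqrt2$,
we get
\[
  \mathbb P\bigl(|\widehat\nu(n)-\widehat u(n)|>\varepsilon\bigr)
  \le4\exp(-L\varepsilon^2/4).
\]
Both transforms have period $\Lambda$, so only $\Lambda$ values of $n$
matter. A suitable $\nu$ therefore exists as soon as
$L>4\varepsilon^{-2}\log(4\Lambda)$.
\end{proof}

\section{Construction of the measure}\label{sec:construction}

We need bases $M_j$ that grow faster than every power of $j$, while
$\log M_j$ grows more slowly than every positive power of $j$. For
$j\ge1$, define the integer $k_j$ by $2^{k_j-1}\le j<2^{k_j}$, and set
\[
  M_j=2^{k_j^2},\qquad\theta_j=k_j^{-2},\qquad
  \lambda_j=M_1M_2\cdots M_j,\qquad\lambda_0=1.
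\]
Then $M_j>j^{k_j}$ and $\log\lambda_j\le jk_j^2\le j^3$.

Let $u_j$ be the uniform probability measure on
$\{0,1/\lambda_j,\ldots,(M_j-1)/\lambda_j\}$. Lemma~\ref{lem:sample}
provides a set $A_j\subset\{0,\ldots,M_j-1\}$ and a probability measure
$\nu_j$ on $\lambda_j^{-1}A_j$ with
\begin{equation}\label{eq:sample}
  |A_j|\le Cj^9,\qquad
  |\widehat\nu_j(n)-\widehat u_j(n)|\le j^{-3}\quad(n\in\Z).
\end{equation}
Take independent random digits $\xi_j\in\{0,\ldots,M_j-1\}$ such that
$\xi_j/\lambda_j$ has law
\[
  \mu_j=(1-\theta_j)u_j+\theta_j\nu_j.
\]
Since $\xi_i/\lambda_i\le1/\lambda_{i-1}-1/\lambda_i$, we have
\begin{equation}\label{eq:tail}
  0\le\sum_{i>j}\frac{\xi_i}{\lambda_i}\le\frac1{\lambda_j}
  \qquad(j\ge0).
\end{equation}
We define $\mu=\mu_1*\mu_2*\cdots$ to be the law, modulo one, of
\[
  X=\sum_{j\ge1}\frac{\xi_j}{\lambda_j}.
\]

\begin{proposition}[Bounded partial sums]\label{prop:bounded}
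We have $\mu\in M_b(\T)\cap M_0(\T)$.
\end{proposition}

\begin{proof}
Ignoring finitely many $N$, we may choose $j\ge4$ with
$\lambda_j\le2N<\lambda_{j+1}$. Put
\[
  \tau=\mu_j*\mu_{j+1},\qquad u=u_j*u_{j+1},\qquad
  K=M_jM_{j+1},\qquad\Lambda=\lambda_{j+1}.
\]
As $\mu$ is the convolution of $\tau$ with a probability measure,
\[
  \|S_N\mu\|_1\le\|S_N\tau\|_1,\qquad
  |\widehat\mu(\pm N)|\le|\widehat\tau(N)|.
\]
The measure $u$ is uniform on $\{0,1/\Lambda,\ldots,(K-1)/\Lambda\}$, and
$\Lambda/K=\lambda_{j-1}\ge6$. Expanding $\mu_j*\mu_{j+1}$ shows that
$\tau$ has the form required in Lemma~\ref{lem:kernel}, with
$\eta=1-(1-\theta_j)(1-\theta_{j+1})\le2\theta_j$. Thus
\[
  \eta\log K\le2k_j^{-2}\bigl(k_j^2+(k_j+1)^2\bigr)\le10.
\]
Summing a geometric progression, and using $k_j\ge3$, we find
\[
  |\widehat u(N)|\le\frac1{K\sin(\pi N/\Lambda)}
  \le\frac{\lambda_{j-1}}{2N}\le\frac1{M_j}\le j^{-3}.
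\]
By \eqref{eq:sample}, $|\widehat\tau(N)-\widehat u(N)|\le2j^{-3}$, so
$|\widehat\tau(N)|\le3j^{-3}$. Since $j\to\infty$ with $N$, this proves
$\mu\in M_0(\T)$. Finally, Lemma~\ref{lem:kernel} gives
\[
  \|S_N\mu\|_1\le7+10+3j^{-3}(j+1)^3\le23.\qedhere
\]
\end{proof}

\section{Independence of the convolution powers}\label{sec:independent}

When $r$ copies of $X$ are added, their $j$th digits all come from the
sparse part with probability $\theta_j^r$. In that case the $j$th digit of
the sum has few possible values, and otherwise it is uniform. We inspect a
set of positions on which the first case occurs infinitely often for $r$
copies, but only finitely often for $r+1$.

\begin{proposition}[Separation of powers]\label{prop:separation}
For every $r\ge1$ there is a Borel set $E\subset\T$ such that
$\mu^{*r}(E)=1$ and $\mu^{*(r+1)}(E-t)=0$ for all $t\in\T$.
\end{proposition}

\begin{proof}
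Let $d_j(x)$ be the residue of $\lfloor\lambda_jx\rfloor$ modulo $M_j$; it
depends only on $x$ modulo one. Let $X^{(a)}=\sum_j\xi_j^{(a)}/\lambda_j$,
$a\ge1$, be formed from independent copies of the sequence $(\xi_j)$. Then
$Z_s=X^{(1)}+\cdots+X^{(s)}$ has law $\mu^{*s}$ modulo one. Because $M_j$
divides $\lambda_j/\lambda_i$ for $i<j$, we have, for each fixed real $t$,
\begin{equation}\label{eq:carry}
  d_j(t+Z_s)\equiv\xi_j^{(1)}+\cdots+\xi_j^{(s)}+c_j\pmod{M_j},
\end{equation}
where
\[
  c_j=\Bigl\lfloor\lambda_jt
      +\lambda_j\sum_{a=1}^s\sum_{i>j}\xi_i^{(a)}/\lambda_i\Bigr\rfloor.
\]
The carry $c_j$ is independent of $(\xi_j^{(1)},\ldots,\xi_j^{(s)})$. When
$t=0$, it lies in $\{0,\ldots,s\}$ by \eqref{eq:tail}.

Let $B_j$ be the set of residues modulo $M_j$ of the numbers
$a_1+\cdots+a_r+c$ with $a_1,\ldots,a_r\in A_j$ and $c\in\{0,\ldots,r\}$.
Since $k_j\to\infty$,
\begin{equation}\label{eq:small}
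  \sum_j\frac{|B_j|}{M_j}\le(r+1)C^r\sum_jj^{9r-k_j}<\infty.
\end{equation}
Form a set $J$ by taking, for every sufficiently large $k$, exactly
$k^{2r}$ of the $2^{k-1}$ indices $j$ with $k_j=k$. Then
\begin{equation}\label{eq:J}
  \sum_{j\in J}\theta_j^r=\sum_k1=\infty,\qquad
  \sum_{j\in J}\theta_j^{r+1}=\sum_kk^{-2}<\infty.
\end{equation}
Define
\[
  E=\{x\in\T:d_j(x)\in B_j\text{ for infinitely many }j\in J\}.
\]

The events $\{\xi_j^{(1)},\ldots,\xi_j^{(r)}\in A_j\}$, $j\in J$, are
independent and have probabilities at least $\theta_j^r$. By \eqref{eq:J}
and the second Borel--Cantelli lemma, almost surely infinitely many of
them occur. The $j$th event forces $d_j(Z_r)\in B_j$, by
\eqref{eq:carry}. Hence $\mu^{*r}(E)=1$.

Now fix $t$ and take $s=r+1$. Modulo $M_j$, each $\xi_j^{(a)}$ has law
$(1-\theta_j)U+\theta_jV$, where $U$ is uniform on $\Z/M_j\Z$ and $V$ is a
probability measure. The convolution of $U$ with any probability measure
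is $U$. The sum of independent terms in \eqref{eq:carry} therefore has law
$(1-\theta_j^{r+1})U+\theta_j^{r+1}W$ for some probability measure $W$,
and so
\[
  \mathbb P\bigl(d_j(t+Z_{r+1})\in B_j\bigr)
  \le\frac{|B_j|}{M_j}+\theta_j^{r+1}.
\]
This is summable over $J$, by \eqref{eq:small} and \eqref{eq:J}. The first
Borel--Cantelli lemma gives $\mu^{*(r+1)}(E-t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $E$ as above and $\omega\in M(\T)$,
\[
  |\mu^{*(r+1)}*\omega|(E)\le\int_\T\mu^{*(r+1)}(E-t)\,d|\omega|(t)=0,
\]
which proves \eqref{eq:strong}. For $s>r$, the choice
$\omega=\mu^{*(s-r-1)}$, with $\mu^{*0}=\delta_0$, gives
$\mu^{*r}\perp\mu^{*s}$. The choice $\omega=m$ gives $\mu^{*r}\perp m$.
The remaining assertion is Proposition~\ref{prop:bounded}.
\end{proof}

\begin{remark}[Symmetry]
As in \cite{Ohrysko}, the example can be made symmetric. The reflection
$\widetilde\mu$ of $\mu$ is the law of
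$1-X=\sum_j(M_j-1-\xi_j)/\lambda_j$. If $A_j$ is enlarged to
$A_j\cup(M_j-1-A_j)$, the proof of Proposition~\ref{prop:separation}
applies equally to summands that are alternately copies of $X$ and of
$1-X$. Hence $\mu*\widetilde\mu$, which belongs to $M_b(\T)\cap M_0(\T)$
and has nonnegative Fourier coefficients, also satisfies
Theorem~\ref{thm:main}.
\end{remark}

\section{Consequences in the measure algebra}\label{sec:spectral}

The first part of the next proof is the computation in
\cite[Section~5]{Ohrysko}. The second is a version of the geometric-series
argument familiar from the Wiener--Pitt phenomenon; compare
\cite[Section~5.3]{Rudin}.

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
A singular probability measure is at distance one from $L^1(\T)$. All
powers of the image of $\mu$ in $M(\T)/L^1(\T)$ thus have norm one, so
this image has spectral radius one and
$\mu\notin\operatorname{Rad}(L^1(\T))$.

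Suppose that $0<|z|<1$ and that $z\delta_0-\mu$ has an inverse
$\omega\in M(\T)$. Iterating the identity
$\omega=z^{-1}\delta_0+z^{-1}\mu*\omega$ gives
\[
  \omega=\sum_{s=0}^rz^{-s-1}\mu^{*s}+z^{-r-1}\mu^{*(r+1)}*\omega
  \qquad(r\ge1).
\]
The term with $s=r$ is singular to every other term on the right. For
$\delta_0$ this holds because Rajchman measures have no atoms, by Wiener's
theorem, and for the others it follows from \eqref{eq:strong}. Therefore
$\|\omega\|\ge|z|^{-r-1}$ for all $r$, which is impossible. The spectrum
thus contains every $z$ with $0<|z|<1$. Since it is closed and
$\|\mu\|=1$, it is the closed unit disc.
\end{proof}

In particular, the spectrum of $\mu$ is not natural: it is larger than the
countable set $\overline{\widehat\mu(\Z)}=\widehat\mu(\Z)\cup\{0\}$.

\section*{Use of artificial intelligence}
The argument and the text of this note were produced by an AI system.

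\end{document}
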